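\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\cont{\mathfrak{c}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Pseudocompact modules and virtually abelian groups]{The algebraic structure of pseudocompact modules and virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dikranjan, Dorantes-Aldama and Shakhmatov recently described the abelian groups that carry a pseudocompact Hausdorff group topology. We extend their theorem from $\Z$ to every Noetherian ring $R$ of size at most continuum. An $R$-module $M$ has a pseudocompact group topology making all scalar multiplications continuous iff the cardinalities of the groups $aM$ and $JM$ and the ranks of the quotients $M/JM$ satisfy explicit inequalities. We also determine when the weights of all the groups $aM$ can be prescribed, provided the infinite ones are uncountable and at least $|R|$. As consequences, we describe in ZFC the virtually abelian groups admitting a pseudocompact group topology, and we decide when finitely many given subgroups of an abelian group can be made closed or pseudocompact in such a topology. Under GCH the description of modules holds over all commutative Noetherian rings. Over a non-Noetherian commutative ring, no description by these invariants exists.
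\end{abstract}

\maketitle

{\em Every topology in this paper is Hausdorff.}

We write $\N=\{1,2,\dots\}$, $\T$ for the circle group, $\cont=2^\omega$, and $w(X)$ for the weight of a space $X$. For an infinite cardinal $\kappa$, we let $\log\kappa$ be the least cardinal $\sigma$ with $2^\sigma\ge\kappa$.

The free rank of an abelian group $G$ is $r_0(G)$. We put $G[n]=\{x\in G:nx=0\}$ and $|G|_d=\min\{|nG|:n\in\N\}$. The cardinal $|G|_d$ equals $1$ if $G$ is bounded and is infinite otherwise. The least $m\in\N$ with $|mG|=|G|_d$ is denoted by $m_G$.

Rings are associative with $1\ne0$, modules are unital left modules, ideals are two-sided, and {\em Noetherian\/} means left and right Noetherian. For a module $M$ and an ideal $J$, we put $M[J]=\{x\in M:Jx=0\}$. The direct sum of $\kappa$ copies of $M$ is $M^{(\kappa)}$. A {\em module topology\/} on an $R$-module is a group topology for which all maps $x\mapsto ax$, $a\in R$, are continuous.

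\section{Introduction}

Pseudocompactness is understood here in its topological sense: all continuous real functions are bounded. (The word has an unrelated meaning in module theory.) A subset of a space is {\em $G_\delta$-dense\/} if it meets every non-empty $G_\delta$-set.

\begin{theorem}\cite{CRoss}\label{CR}
A topological group is pseudocompact if and only if its completion is compact and contains it as a $G_\delta$-dense subgroup. Products of pseudocompact groups are pseudocompact.
\end{theorem}

\begin{definition}\cite{CEG,DS}
For $\sigma\ge\omega$, let $\delta(\sigma)$ be the least size of a $G_\delta$-dense subset of $\{0,1\}^\sigma$. The cardinalities of infinite pseudocompact groups are called {\em admissible\/}.
\end{definition}

The function $\delta$ is non-decreasing and satisfies $\cont\le\delta(\sigma)\le\sigma^\omega$ and $\log\sigma\le\delta(\sigma)$.

\begin{fact}\label{delta}
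(i) \cite{CRob} In every compact group of infinite weight $\sigma$, the least size of a $G_\delta$-dense subset is $\delta(\sigma)$. Hence $\delta(\log\kappa)\le\kappa$ for each admissible $\kappa$.

(ii) \cite{vD} A strong limit cardinal of countable cofinality is not admissible.
\end{fact}

The algebraic structure of pseudocompact groups was studied by Comfort and Remus \cite{CRe} and by Dikranjan and Shakhmatov \cite{DS}. The memoir \cite{DS} settles, among others, the cases of torsion abelian groups and of connected topologies on abelian groups. Dikranjan and Giordano Bruno \cite[Theorem 1.18]{DG} proved that a non-torsion pseudocompact abelian group $G$ satisfies $r_0(G)\ge\delta(\min_n w(nG))$. These results, together with a decomposition due to Galindo and Macario \cite{GM}, have now led to a solution for all abelian groups.

\begin{theorem}\cite[Corollary 5.5, Theorem 6.2]{DDS}\label{source}
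The following are equivalent for an abelian group $G$:
\begin{itemize}
\item[(i)] $G$ has a pseudocompact group topology;
\item[(ii)] $G[m_G]$ and $m_GG$ have pseudocompact group topologies;
\item[(iii)] $G=B\oplus H$, where $B$ is bounded, $|H|_d=|H|$, and $B$, $H$ have pseudocompact group topologies.
\end{itemize}
\end{theorem}

This theorem gives no control over further structure on $G$. To topologize a group having an abelian normal subgroup $A$ of finite index, for example, one needs a topology on $A$ in which the conjugations are continuous. Such a topology may fail to exist even when $A$ satisfies the conditions of Theorem~\ref{source} (Example~\ref{index2}). This suggests a more general question.

\begin{problem}\label{problem}
Given a ring $R$, which $R$-modules admit a pseudocompact module topology?
\end{problem}

Section~\ref{sec:rank} introduces the invariant that takes the place of the free rank. The main results are stated in Sections~\ref{sec:main} and~\ref{sec:groups}. Theorem~\ref{main} solves Problem~\ref{problem} for all Noetherian rings of size at most $\cont$ and, under GCH, for all commutative Noetherian rings. Theorem~\ref{weights} adds control of the weights, and Theorem~\ref{sharp} shows that a chain condition is unavoidable. Corollary~\ref{abelian} recovers the equivalence (i)$\leftrightarrow$(ii) of Theorem~\ref{source}. Corollaries~\ref{virtually} and~\ref{relative} extend the description to virtually abelian groups and to abelian groups with distinguished subgroups. The two main tools are a covering lemma for compact groups (Section~\ref{sec:cover}) and an embedding theorem (Section~\ref{sec:embed}). They are combined in Section~\ref{sec:proofs}. Our arguments do not depend on the results of \cite{DDS,DG,DS}.

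\section{The rank of a module modulo an ideal}\label{sec:rank}

\begin{definition}
Let $M$ be an $R$-module, $J$ a proper ideal and $T$ a subring of $R$. A set $Y\subseteq M$ is {\em $(T,J)$-independent\/} if a relation $t_1y_1+\dots+t_ny_n\in JM$, with $t_i\in T$ and distinct $y_i\in Y$, holds only when all $t_i$ lie in $J$. We let
$$
\rk_J(M)=\min_T\ \sup\{|Y|:Y\subseteq M\text{ is $(T,J)$-independent}\},
$$
where $T$ runs over the countable subrings of $R$.
\end{definition}

For countable $R$, this is the supremum of the cardinals $\kappa$ such that $M/JM$ contains $(R/J)^{(\kappa)}$. For $R=\Z$ we have $\rk_{0}(G)=r_0(G)$. If $n>1$ and $\tau\ge\omega$, then $\rk_{n\Z}(G)\ge\tau$ means that $|(n/p)G/nG|\ge\tau$ for all primes $p$ dividing $n$.

\begin{lemma}\label{test}
For an uncountable cardinal $\tau$, the inequality $\rk_J(M)\ge\tau$ is equivalent to the following condition: whenever $C\subseteq R\setminus J$ is countable, $B\subseteq M$ and $|B|<\tau$, some $y\in M$ satisfies $cy\notin B+JM$ for all $c\in C$.
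\end{lemma}
\begin{proof}
Let $\rk_J(M)\ge\tau$. Take a countable subring $T\supseteq C$ and a $(T,J)$-independent set $Y$ with $|Y|>|B|+\omega$. For given $c\in C$ and $v\in B$, at most one $y\in Y$ has $cy\in v+JM$. So some $y\in Y$ is as required.

Conversely, for a countable subring $T$, the condition allows us to choose $y_\xi$, $\xi<\tau$, with $ty_\xi\notin\sum_{\eta<\xi}Ty_\eta+JM$ for all $t\in T\setminus J$. These elements form a $(T,J)$-independent set, as one sees by considering the last coefficient outside $J$ in a relation.
\end{proof}

\begin{lemma}\label{fg}
Let $J$ be an ideal of a Noetherian ring $R$ and $M$ an $R$-module.
\begin{itemize}
\item[(i)] $JM=s_1M+\dots+s_lM$ for some $s_1,\dots,s_l\in J$.
\item[(ii)] If $JM$ is finite, then the submodule $M[J]$ has finite index.
\item[(iii)] If $J\ne R$ and $\rk_J(M)\ge\tau>\omega$, then $\rk_J(M')\ge\tau$ for every submodule $M'$ of finite index.
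\end{itemize}
\end{lemma}
\begin{proof}
Choose $s_1,\dots,s_l$ generating $J$ both as a right ideal and as a left ideal. Then (i) holds, and $M/M[J]$ embeds into $\prod_i s_iM$, which gives (ii). For (iii), write $M=M'+Z$ with $Z$ finite. Given $B$ and $C$ as in Lemma~\ref{test}, find $y\in M$ with $cy\notin B+CZ+JM$ for all $c\in C$. For some $z\in Z$ we have $y-z\in M'$, and $c(y-z)\notin B+JM'$ for all $c\in C$.
\end{proof}

We shall need one element that passes the test of Lemma~\ref{test} for several ideals at once.

\begin{lemma}\label{joint}
Let $R$ be Noetherian and let $\rk_{J_j}(M)\ge\tau>\omega$ for $j=1,\dots,m$. If $T\subseteq R$ is countable, $B\subseteq M$ and $|B|<\tau$, then some $y\in M$ satisfies, for every $j\le m$,
\begin{equation}\label{good}
ty\notin B+J_jM\quad\text{for all }t\in T\setminus J_j.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $m$. The case $m=1$ is Lemma~\ref{test}. Let $m>1$. In countably many steps, enlarge $T$ to a countable subring such that $T\cap\sum_iRa_i=\sum_iTa_i$ for all $a_1,\dots,a_n\in T$. Then $T$ is left Noetherian. Indeed, if $I$ is a left ideal of $T$, then finitely many elements of $I$ generate $RI$, and the same elements generate $I$. We may also assume that $B$ is a $T$-submodule.

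By the inductive hypothesis and Lemma~\ref{test}, we can choose $z_\xi$ ($\xi<\omega_1$) and $x_n$ ($n\in\N$) so that
\begin{align*}
tz_\xi&\notin B+\textstyle\sum_{\eta<\xi}Tz_\eta+J_jM&&(j<m,\ t\in T\setminus J_j),\\
tx_n&\notin B+\textstyle\sum_{l<n}Tx_l+J_mM&&(t\in T\setminus J_m).
\end{align*}
For fixed $n$, $j<m$ and $t\in T\setminus J_j$, at most one $\xi$ has $t(x_n+z_\xi)\in B+J_jM$. Hence there is $z=z_\xi$ such that all the elements $x_n+z$ satisfy \eqref{good} for all $j<m$.

Let bars denote images in the $T$-module $M/(B+J_mM)$. The sum $\sum_nT\bar x_n$ is direct. If $x_n+z$ violates \eqref{good} for $j=m$, then $t\bar z=-t\bar x_n\neq0$ for some $t\in T$, so $T\bar z\cap T\bar x_n\ne0$. Since $T\bar z$ is a Noetherian module, this happens for only finitely many $n$. For any other $n$, take $y=x_n+z$.
\end{proof}

\section{Solving Problem \ref{problem} for Noetherian rings}\label{sec:main}

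The three theorems of this section are proved in Section~\ref{sec:proofs}.

\begin{theorem}\label{main}
Let $R$ be a Noetherian ring such that either
\begin{itemize}
\item[(a)] $|R|\le\cont$, or
\item[(b)] $R$ is commutative, and $\mu^\omega\le\mu+\delta(\log\mu)$ whenever $\mu=|R/\mathfrak m|$ is infinite for a maximal ideal $\mathfrak m$.
\end{itemize}
Then the following are equivalent for an $R$-module $M$:
\begin{itemize}
\item[(i)] $M$ admits a pseudocompact module topology;
\item[(ii)] for every $a\in R$ such that $aM$ is infinite, there is an ideal $J$ with
$$
|JM|<|aM|\quad\text{and}\quad\rk_J(M)\ge\delta(\log|aM|).
$$
\end{itemize}
The implication (i)$\to$(ii) holds over every Noetherian ring.
\end{theorem}

\begin{remark}\label{scope}
(i) Case (a) includes finitely generated commutative rings, and so abelian groups with finitely many commuting endomorphisms. It also includes the integral group rings of polycyclic-by-finite groups and the rings of $p$-adic integers.

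(ii) The inequality in (b) holds if $\mu\le\cont$ or $\mu^\omega=\mu$, hence for all $\mu<\cont^{+\omega}$. Under GCH it always holds. Indeed, under GCH a cardinal $\mu$ with $\mu^\omega>\mu$ is a strong limit of countable cofinality. Then $\delta(\mu)\ge\log\mu=\mu$, and Fact~\ref{delta}(ii) gives $\delta(\mu)\ge\mu^+=\mu^\omega$.

(iii) We do not know whether (ii)$\to$(i) holds for the Noetherian rings that satisfy neither (a) nor (b).
\end{remark}

For a pseudocompact module $M$ and $\sigma\ge\omega$, the set $\{a:w(aM)<\sigma\}$ is an ideal (Proposition~\ref{necessity}). So over a Noetherian ring the function $a\mapsto w(aM)$ has finitely many infinite values, and they are recorded by a chain of ideals. The next theorem tells which such data occur.

\begin{theorem}\label{weights}
Let $R$ be a Noetherian ring with $|R|\le\cont$. Let $J_1\subsetneq\dots\subsetneq J_{k+1}=R$ be ideals and let $\max\{|R|,\omega_1\}\le\sigma_1<\dots<\sigma_k$ be cardinals. The following are equivalent for an $R$-module $M$:
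\begin{itemize}
\item[(i)] $M$ has a pseudocompact module topology such that $aM$ is finite for $a\in J_1$, and $w(aM)=\sigma_i$ for $a\in J_{i+1}\setminus J_i$ and $1\le i\le k$;
\item[(ii)] $J_1M$ is finite, and $\delta(\sigma_i)\le\rk_{J_i}(M)$ and $|J_{i+1}M|\le2^{\sigma_i}$ for $1\le i\le k$.
\end{itemize}
\end{theorem}

For countable $R$, the only topologies left out are those in which some $aM$ is an infinite compact metrizable group. With this exception, the case $R=\Z$ lists all sequences $(w(nG))_{n\in\N}$ arising from pseudocompact group topologies on a given abelian group $G$.

\begin{theorem}\label{sharp}
Suppose that a ring $R$ has an infinite strictly increasing sequence of ideals. Then there are $R$-modules $M$ and $M'$ such that
$$
|aM|=|aM'|,\qquad|JM|=|JM'|,\qquad\rk_J(M)=\rk_J(M')
$$
for all $a\in R$ and all proper ideals $J$, while $M$ admits a pseudocompact module topology and $M'$ does not.
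\end{theorem}

Theorems~\ref{main} and~\ref{sharp} and Remark~\ref{scope}(ii) give the following dichotomy.

\begin{corollary}
Let $R$ be a commutative ring, and assume that $|R|<\cont^{+\omega}$ or that GCH holds. The cardinals $|aM|$, $|JM|$ and $\rk_J(M)$ determine which $R$-modules $M$ admit a pseudocompact module topology if and only if $R$ is Noetherian.
\end{corollary}

\section{Virtually abelian groups and distinguished subgroups}\label{sec:groups}

\begin{definition}
We call an abelian group $H$ {\em admissible\/} if $|nH|$ is finite or admissible for every $n\in\N$, and either $H$ is bounded or $r_0(H)\ge\delta(\log|H|_d)$.
\end{definition}

For the rings needed in our applications to groups, the ideals can be eliminated from Theorem~\ref{main}.

\begin{theorem}\label{orders}
Let $R$ be a ring whose additive group is finitely generated. The following are equivalent for an $R$-module $M$:
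\begin{itemize}
\item[(i)] $M$ admits a pseudocompact module topology;
\item[(ii)] for every $a\in R$, the group $aM$ admits a pseudocompact group topology;
\item[(iii)] for every $a\in R$, the group $aM$ is admissible.
\end{itemize}
\end{theorem}

This theorem is also proved in Section~\ref{sec:proofs}. It fails for $R=\mathbb F_2[t]$. Indeed, if $M=\bigoplus_n(R/t^nR)^{(\cont)}$, then $aM$ is a Boolean group of size $\cont$ for every $a\ne0$, but $\rk_0(M)=0$.

\begin{corollary}\label{abelian}
Let $G$ be an abelian group.
\begin{itemize}
\item[(i)] $G$ has a pseudocompact group topology if and only if $G$ is admissible.
\item[(ii)] If $G[n]$ and $nG$ have pseudocompact group topologies for some $n\in\N$, then so does $G$.
\item[(iii)] The converse of (ii) holds for $n=m_G$.
\end{itemize}
\end{corollary}
\begin{proof}
Multiples of an admissible group are admissible, so (i) is the case $R=\Z$ of Theorem~\ref{orders}. For $k,n\in\N$ with least common multiple $l$, we have $kG/k(G[n])\cong G/(G[k]+G[n])=G/G[l]\cong lG$. Thus
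\begin{equation}\label{lcm}
|kG|=|k(G[n])|\cdot|lG|.
\end{equation}
Item (ii) follows from (i), \eqref{lcm} and the equalities $r_0(nG)=r_0(G)$ and $|nG|_d=|G|_d$.

For (iii), let $G$ be admissible and $n=m_G$. Then $nG$ is admissible, and the ideal $\{k\in\Z:|kG|\le|G|_d\}$ equals $n\Z$. If $n\mid k$, then $k(G[n])=0$. Otherwise $|kG|>|G|_d=|lG|$, and \eqref{lcm} gives $|k(G[n])|=|kG|$. So the bounded group $G[n]$ is admissible.
\end{proof}

The case $n=m_G$ of (ii) is given in \cite{DDS} as a partial answer to \cite[Problem 9.10]{DS}.

Every virtually abelian group $G$ has an abelian normal subgroup $A$ of finite index. Conjugation makes $A$ a module over the group ring $\Z[G/A]$.

\begin{corollary}\label{virtually}
For any such $G$ and $A$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ has a pseudocompact group topology;
\item[(ii)] $G$ has a pseudocompact group topology in which $A$ is open;
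\item[(iii)] the abelian group $aA$ is admissible for every $a\in\Z[G/A]$.
\end{itemize}
\end{corollary}
\begin{proof}
(i)$\to$(iii) The closure $\overline A$ is an abelian normal subgroup of finite index. It is clopen, hence pseudocompact. As $A$ centralizes $\overline A$, the ring $\Z[G/A]$ acts on $\overline A$ by continuous maps. Thus $a\overline A$ is pseudocompact, and so it is admissible by Corollary~\ref{abelian}(i). Its subgroup $aA$ has finite index, and admissibility passes to subgroups of finite index.

(iii)$\to$(ii) Theorem~\ref{orders} provides a pseudocompact module topology on $A$. All conjugations are continuous on $A$, so declaring $A$ open defines a group topology on $G$. In this topology $G$ is a finite union of pseudocompact cosets.

(ii)$\to$(i) is clear.
\end{proof}

\begin{example}\label{index2}
Let $A=\Z^{(\cont)}\oplus\Z(3^\infty)^{(\cont)}$ and $\gamma(x,y)=(x,-y)$. The group $A$ is admissible, but $(1-\gamma)A=\Z(3^\infty)^{(\cont)}$ is not. So $A\rtimes\langle\gamma\rangle$ has no pseudocompact group topology, although its subgroup $A$ of index $2$ has one.
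\end{example}

\begin{corollary}\label{relative}
Let $H_1,\dots,H_m$ and $L_1,\dots,L_l$ be subgroups of an abelian group $G$, and put $H_0=0$ and $L_0=G$. Then $G$ has a pseudocompact group topology in which all $H_i$ are closed and all $L_j$ are pseudocompact if and only if $(L_j+H_i)/H_i$ is admissible for all $0\le i\le m$ and $0\le j\le l$.
\end{corollary}
\begin{proof}
In such a topology, $(L_j+H_i)/H_i$ is a Hausdorff continuous image of $L_j$. Hence it is admissible.

For the converse, let $M=\bigoplus_{j\ge1}L_j\oplus G\oplus\bigoplus_{i\ge1}G/H_i$. Consider the projections onto these summands and the natural maps $L_j\to G$, $G\to G/H_i$ and $L_j\to G/H_i$, extended by zero to endomorphisms of $M$. Their integer linear combinations form a ring $R$ (we may assume $G\neq0$).

Fix $a\in R$ and let $F_1,\dots,F_q$ be the groups $eae'M$, where $e$ and $e'$ run over the projections. Each $F_p$ is isomorphic to an integer multiple of some $(L_j+H_i)/H_i$, so it is admissible. Each $F_p$ is a subquotient of $aM$, and $aM\subseteq\sum_pF_p$. Hence for every $n\in\N$ the cardinal $|naM|$ is finite or equals $\max_p|nF_p|$. Suppose that $aM$ is unbounded. Taking $n$ with $|nF_p|=|F_p|_d$ for all $p$, we find $p$ with $|aM|_d\le|F_p|_d$. Then $F_p$ is unbounded and $r_0(aM)\ge r_0(F_p)\ge\delta(\log|aM|_d)$. We have shown that $aM$ is admissible.

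By Theorem~\ref{orders}, $M$ has a pseudocompact module topology. All the summands are pseudocompact, being continuous images of $M$. Since the maps $L_j\to G$ and $G\to G/H_i$ are continuous, the topology of the summand $G$ is as required.
\end{proof}

\section{Covering compact groups by cosets}\label{sec:cover}

The weight of a compact abelian group $K$ is the cardinality of its dual. Therefore $w(K)=w(L)\cdot w(K/L)$ for each closed subgroup $L$. Dense subgroups of $K$ have the same weight as $K$.

\begin{lemma}\label{cover}
Let $K$ be a compact abelian group and let $N_n$, $n\in\N$, be closed subgroups with $w(K/N_n)\ge\sigma\ge\omega$. If $B\subseteq K$ and $|B|<\delta(\sigma)$, then $\bigcup_n(B+N_n)$ is not $G_\delta$-dense in $K$.
\end{lemma}
\begin{proof}
{\it Case 1.} $\sigma>\omega$. By a {\em block\/} we mean a coset of a closed subgroup $H$ such that $K/H$ is metrizable. Blocks are compact $G_\delta$-sets, and every non-empty $G_\delta$-set contains a block.

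Let $x+H$ be a block and $q:K\to K/N_n$ the quotient map. The quotient of $K/N_n$ by $q(H)$ is metrizable, so $w(q(H))\ge\sigma$. By Fact~\ref{delta}(i), some non-empty relative $G_\delta$-subset $U$ of $q(x+H)$ misses $q(B)$. Then $(x+H)\cap q^{-1}(U)$ is a non-empty $G_\delta$-set of $K$ missing $B+N_n$, and it contains a block. In this way we obtain a decreasing sequence of blocks whose $n$th term misses $B+N_n$. By compactness, their intersection is a non-empty $G_\delta$-set.

\smallskip
{\it Case 2.} $\sigma=\omega$, so that $|B|<\cont$. Enlarge each $N_n$ so that $K/N_n$ is infinite and metrizable. After factoring out $\bigcap_nN_n$, we may assume that $K$ is metrizable. Each $N_n$ is nowhere dense, so the relation $x-y\in\bigcup_nN_n$ is meager in $K\times K$. By Mycielski's theorem \cite{My}, for every meager binary relation on a perfect Polish space there is a Cantor set of pairwise unrelated points. Such a set meets every coset of every $N_n$ in at most one point. So it has a point outside $\bigcup_n(B+N_n)$, and this point is a $G_\delta$-set.
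\end{proof}

For $R=\Z$ and $J=0$, the next proposition gives the inequality of Dikranjan and Giordano Bruno quoted in the Introduction.

\begin{proposition}\label{necessity}
Let $M$ be a pseudocompact module over a Noetherian ring $R$, and let $\sigma\ge\omega$. Then $J=\{a\in R:w(aM)<\sigma\}$ is an ideal and $w(JM)<\sigma$. If $J\ne R$, then $\rk_J(M)\ge\delta(\sigma)$.
\end{proposition}
\begin{proof}
The completion $K$ of $M$ is a compact $R$-module, and $w(aM)=w(aK)$ for all $a\in R$. We have $(a+b)K\subseteq aK+bK$ and $sat K\subseteq s(aK)$. Continuous maps do not raise the weight of compact spaces, so $J$ is an ideal. By Lemma~\ref{fg}(i), $L=JK$ is a compact group of weight less than $\sigma$, and it contains $JM$.

For $c\notin J$, let $N_c=\{x\in K:cx\in L\}$. The group $K/N_c\cong(cK+L)/L$ has weight at least $\sigma$. Let $C\subseteq R\setminus J$ be countable, $B\subseteq M$ and $|B|<\delta(\sigma)$. For $c\in C$ and $v\in B$, the set $\{x\in K:cx\in v+L\}$ is empty or is a coset of $N_c$. By Lemma~\ref{cover} and Theorem~\ref{CR}, these sets do not cover $M$. Now Lemma~\ref{test} applies.
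\end{proof}

\section{$G_\delta$-dense embeddings into compact modules}\label{sec:embed}

Splitting the coordinates into uncountably many parts, as we do below, is a familiar way to build $G_\delta$-dense subgroups; see for instance \cite[Lemma 3.1]{GM}.

\begin{lemma}\label{extension}
Let $\sigma\ge\omega$ and $V=\T^\sigma$. Let $P\subseteq A\subseteq N$ be abelian groups with $|A|\le2^\sigma$ and $P=\bigoplus_{\alpha<\omega_1}P_\alpha$, and let $g_\alpha:P_\alpha\to V^\alpha$ be homomorphisms. Then there is a homomorphism $u:N\to V^{\omega_1}$, injective on $A$, such that $u(x){\restriction}\alpha=g_\alpha(x)$ for all $\alpha<\omega_1$ and $x\in P_\alpha$.
\end{lemma}
\begin{proof}
The group $V$ is divisible, and its free rank and all its $p$-ranks equal $2^\sigma$. So it contains every abelian group of size at most $2^\sigma$. Fix embeddings $e_\alpha:P_\alpha\to V$ and define $h:P\to V^{\omega_1}$ by
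$$
h(x)=(g_\alpha(x),e_\alpha(x),0,0,\dots)\quad\text{for }x\in P_\alpha,
$$
where $e_\alpha(x)$ occupies the coordinate $\alpha$. Looking at the last non-zero component of an element of $P$, we see that $h$ is injective. The elements of $h(P)$ are eventually zero, so $h(P)$ meets the diagonal $\Delta\cong V$ trivially. Since $\Delta$ is divisible, $V^{\omega_1}=\Delta\oplus W$ for some subgroup $W\supseteq h(P)$, and $W$ is divisible too.

Extend $h$ to $h':N\to W$. Extend an embedding $A/P\to\Delta$ to $N/P$, obtaining $h'':N\to\Delta$ with $A\cap\ker h''=P$. Then $u=h'+h''$ extends $h$. If $x\in A$ and $u(x)=0$, then $h'(x)=h''(x)=0$. Thus $x\in P$ and $h(x)=0$, so $x=0$.
\end{proof}

For a proper ideal $J$ and $\sigma\ge\max\{|R|,\omega\}$, let $E(J,\sigma)=\Hom_\Z(R/J,\T^\sigma)$, with the topology of pointwise convergence and the action $(a\varphi)(s)=\varphi(sa)$. This is a compact $R$-module, the $\sigma$th power of the character module of $R/J$. Hence
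\begin{equation}\label{wE}
aE(J,\sigma)=0\ \text{ for }a\in J,\qquad w(aE(J,\sigma))=\sigma\ \text{ for }a\notin J.
\end{equation}

\begin{proposition}\label{embedding}
Let $J_1,\dots,J_k$ be proper ideals of a ring $R$, not necessarily nested, and let $J_{k+1}=R$. If $k>1$, assume that $R$ is Noetherian. Let $\max\{|R|,\omega_1\}\le\sigma_1\le\dots\le\sigma_k$ and put $\tau_i=\max\{\delta(\sigma_i),|R|^\omega\}$. Suppose that an $R$-module $M$ satisfies $J_1M=0$ and
\begin{equation}\label{hyp}
\rk_{J_i}(M)\ge\tau_i,\qquad|J_{i+1}M|\le2^{\sigma_i}\qquad(1\le i\le k).
\end{equation}
Then $M$ is isomorphic to a $G_\delta$-dense submodule of $K=\prod_{i=1}^kE(J_i,\sigma_i)$.
\end{proposition}
\begin{proof}
Identify $\T^{\sigma_i}$ with $\T^{\sigma_i\times\omega_1}=(\T^{\sigma_i})^{\omega_1}$, and view the elements of $K_i=E(J_i,\sigma_i)$ as homomorphisms on $R$ that vanish on $J_i$. By Fact~\ref{delta}(i), there is a $G_\delta$-dense set $D_i\subseteq K_i$ of size $\delta(\sigma_i)$.

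A {\em task of level $i$\/} is a quadruple $p=(i,T_p,\alpha_p,d_p)$, where $T_p$ is a countable additive subgroup of $R$, $\alpha_p<\omega_1$ and $d_p\in D_i$. There are at most $\tau_i$ of them. Label them by distinct ordinals $\xi<\tau_i$, and order all tasks lexicographically by the pairs $(\xi,i)$. In this well-order, a task of level $i$ has fewer than $\tau_i$ predecessors.

By recursion we choose, for each task $p$ of level $i$, an element $y_p\in M$ such that
\begin{equation}\label{yp}
ty_p\notin\sum_{q<p}T_qy_q+J_jM\quad\text{whenever }i\le j\le k\text{ and }t\in T_p\setminus J_j.
\end{equation}
This is possible by Lemma~\ref{joint} (or Lemma~\ref{test}, if $k=1$), because the group $\sum_{q<p}T_qy_q$ has size less than $\tau_i\le\tau_j$.

Fix $j\le k$, and let bars denote images in $N=M/J_jM$. By \eqref{yp}, the groups $T_p\bar y_p$, for the tasks $p$ of level at most $j$, form a direct sum $P$. Moreover, for such $p$ and $t\in T_p$, we have $t\bar y_p=0$ only if $t\in J_j$. Let $P_\alpha$ be the sum of those $T_p\bar y_p$ for which $\alpha_p=\alpha$. Since the elements of $D_j$ vanish on $J_j$, the formula
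$$
g_\alpha(t\bar y_p)=
\begin{cases}
d_p(t){\restriction}\alpha&\text{if $p$ has level $j$},\\
0&\text{if $p$ has level less than $j$}
\end{cases}
$$
defines a homomorphism $g_\alpha:P_\alpha\to(\T^{\sigma_j})^\alpha$. Let $A$ be the sum of $P$ and the image of $J_{j+1}M$ in $N$. Then $|A|\le2^{\sigma_j}$, by \eqref{hyp} and $|P|\le\tau_j\le2^{\sigma_j}$. Let $u_j$ be given by Lemma~\ref{extension}, and define
$$
f_j:M\to K_j,\qquad f_j(x)(s)=u_j(s\bar x).
$$
This map is $R$-linear. We show that $f=(f_1,\dots,f_k)$ is the required embedding.

Suppose that $f(x)=0$. If $x\in J_{j+1}M$, then $\bar x\in A$ and $u_j(\bar x)=f_j(x)(1)=0$, so $x\in J_jM$. Starting from $x\in J_{k+1}M=M$, we arrive at $x\in J_1M=0$. Thus $f$ is injective.

Let $U$ be a $G_\delta$-subset of $K$ containing a point $(\varphi_1,\dots,\varphi_k)$. There are a countable subgroup $T$ of $R$ and countable sets $\Omega_i\subseteq\sigma_i\times\omega_1$ such that $U$ contains every $(\psi_1,\dots,\psi_k)\in K$ with $\psi_i\equiv\varphi_i$ for all $i$. Here $\psi\equiv\varphi$ in $K_i$ means that $\psi(t)$ and $\varphi(t)$ agree on $\Omega_i$ for all $t\in T$. Choose $\alpha<\omega_1$ with $\Omega_i\subseteq\sigma_i\times\alpha$ for all $i$.

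The classes of $\equiv$ in $K_i$ are the cosets of a $G_\delta$-subgroup. So for each $\psi\in K_i$ there is $d\in D_i$ with $d\equiv\psi$. For the task $p=(i,T,\alpha,d)$, the construction gives
$$
f_i(y_p)\equiv\psi\quad\text{and}\quad f_j(y_p)\equiv0\ \text{ for all }j>i.
$$
We can therefore choose $x_k,x_{k-1},\dots,x_1\in M$, in this order, so that $f_i(x_i)\equiv\varphi_i-\sum_{l>i}f_i(x_l)$ and $f_j(x_i)\equiv0$ for $j>i$. Then $f(x_1+\dots+x_k)\in U$.
\end{proof}

\begin{corollary}\label{finite}
Let $R$ be Noetherian, and in Proposition~\ref{embedding} replace the assumption $J_1M=0$ by the assumption that $J_1M$ is finite. Then $M$ has a pseudocompact module topology whose completion contains $K$ as an open submodule of finite index.
\end{corollary}
\begin{proof}
By Lemma~\ref{fg}, the submodule $M'=M[J_1]$ has finite index and satisfies the assumptions of Proposition~\ref{embedding}. Give $M'$ the topology induced from $K$, which is pseudocompact by Theorem~\ref{CR}, and declare $M'$ open in $M$. Scalar multiplications are continuous on $M'$, hence on $M$.
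\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{weights}, \ref{sharp} and \ref{orders}}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem \ref{main}]
(i)$\to$(ii) Let $\sigma=\log|aM|$, and let $J$ be the ideal of Proposition~\ref{necessity}. Since $w(JM)<\sigma$, we have $|JM|\le2^{w(JM)}<|aM|$. In particular $J\ne R$, and so $\rk_J(M)\ge\delta(\sigma)$.

\smallskip
(ii)$\to$(i) We may assume that $M$ is infinite. Put $\rho=|R|^\omega$, and suppose first that
\begin{equation}\label{big}
\rk_J(M)\ge\rho\quad\text{for every ideal $J$ provided by (ii).}
\end{equation}
If $I$ is an ideal and $IM$ is infinite, then $|IM|=|aM|$ for some $a\in I$ by Lemma~\ref{fg}(i). So (ii) provides an ideal $J$ with $|JM|<|IM|$ and $\rk_J(M)\ge\delta(\log|IM|)$. Start with $I=R$ and repeat this step. The cardinals $|IM|$ decrease, so the process stops. Numbering the ideals backwards, we get $J_1,\dots,J_{k+1}=R$ such that $J_1M$ is finite, the infinite cardinals $\kappa_i=|J_{i+1}M|$ increase, and $\rk_{J_i}(M)\ge\max\{\delta(\log\kappa_i),\rho\}$. Put $\sigma_i=\max\{\log\kappa_i,\rho\}$. Since $\delta(\rho)\le\rho^\omega=\rho$, the inequalities \eqref{hyp} hold, and Corollary~\ref{finite} yields (i).

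In case (a) we have $\rho=\cont$, so \eqref{big} is automatic.

In case (b), write $R$ as a finite product of rings $eR$ with connected spectrum, where the elements $e$ are idempotents. Then $M$ is the product of the $eR$-modules $eM$, and each $eR$ satisfies (b). Condition (ii) passes to $eM$. Indeed, if $J$ works for $a\in eR$, then so does $eJ$, as one sees by replacing $y$ with $ey$ in Lemma~\ref{test}. By Theorem~\ref{CR}, we may therefore assume that $R$ has connected spectrum. It remains to prove \eqref{big}.

Let $P\subseteq Q$ be prime ideals. By Krull's intersection theorem, $R/P$ embeds into $\prod_nR/(P+Q^n)$, and each factor has size at most $|R/Q|+\omega$. Hence $|R/P|^\omega=|R/Q|^\omega$. So the function $P\mapsto|R/P|^\omega$ is constant on each of the finitely many irreducible components of the spectrum, and thus on the whole spectrum. Its value is $\rho$, because $R$ has a finite filtration with factors of the form $R/P$.

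Let $\mu$ be the least of the cardinals $|R/\mathfrak m|$, where $\mathfrak m$ is maximal. Then $\mu^\omega=\rho$. If $\mu\le\cont$, then \eqref{big} is again automatic, so let $\mu>\cont$. Take $a$ and $J$ as in (ii). The non-zero module $aM$ has a simple subquotient, so $|aM|\ge\mu$ and $\rk_J(M)\ge\delta(\log\mu)$. By (b), it is now enough to show that $\rk_J(M)\ge\mu$.

Let $C\subseteq R\setminus J$ be countable, $B\subseteq M$ and $|B|<\mu$. By Lemma~\ref{test}, there is $y\in M$ whose image $\bar y$ in $M/JM$ satisfies $c\bar y\ne0$ for all $c\in C$. The annihilator of each $c\bar y$ lies in one of the finitely many associated primes of $R\bar y$. Hence there are distinct maximal ideals $\mathfrak m_1,\dots,\mathfrak m_l$ such that each of these annihilators lies in some $\mathfrak m_i$. It follows that the set of all $s\in R$ such that $csy\in B+JM$ for some $c\in C$ is covered by fewer than $\mu$ cosets of $\mathfrak m_1,\dots,\mathfrak m_l$. The Chinese remainder theorem gives an element $s$ outside all these cosets. Then $csy\notin B+JM$ for all $c\in C$, and $\rk_J(M)\ge\mu$ by Lemma~\ref{test}.
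\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{weights}]
(i)$\to$(ii) We have $J_i=\{a:w(aM)<\sigma_i\}$, so $\rk_{J_i}(M)\ge\delta(\sigma_i)$ by Proposition~\ref{necessity}. The other assertions follow from Lemma~\ref{fg}(i) and the inequality $|aM|\le2^{w(aM)}$.

(ii)$\to$(i) As $|R|^\omega=\cont\le\delta(\sigma_i)$, Corollary~\ref{finite} applies. Let $\widetilde M$ be the resulting completion and let $a\in J_{i+1}\setminus J_i$. By \eqref{wE}, $w(aK)=\sigma_i$. The group $aK$ is closed and of finite index in $a\widetilde M$, and $aM$ is dense in $a\widetilde M$. Thus $w(aM)=\sigma_i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
Fix ideals $0=J_1\subsetneq J_2\subsetneq\cdots$. Their union $J_\infty$ is a proper ideal. Put $\kappa_1=2^{|R|}$, $\kappa_{n+1}=2^{\kappa_n}$, $\lambda=\sup_n\kappa_n$ and $\kappa_\infty=2^\lambda$. For $n\in\N\cup\{\infty\}$ let $L_n=(R/J_n)^{(\kappa_n)}$, and define
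$$
M=L_\infty\oplus\prod_{n\in\N}L_n,\qquad M'=L_\infty\oplus\bigoplus_{n\in\N}L_n.
$$
Since $\kappa_n^\omega=\kappa_n$, Proposition~\ref{embedding}, applied to the single ideal $J_n$ and the cardinal $\kappa_n$, gives a pseudocompact module topology on $L_n$. So $M$ has one by Theorem~\ref{CR}.

The submodule $M'[J_\infty]$ is closed in every module topology on $M'$. The quotient $M'/M'[J_\infty]\cong\bigoplus_{n\in\N}L_n/L_n[J_\infty]$ has cardinality $\lambda$, which is not admissible by Fact~\ref{delta}(ii). So $M'$ has no pseudocompact module topology.

We now compare the invariants. Both modules have size $2^\lambda$. If $a\in J_{n+1}$, then $aM=aM'=a(L_1\oplus\dots\oplus L_n)$, a group of size at most $\kappa_n$. If $a\notin J_\infty$, then $|aM|=|aM'|=2^\lambda$. It follows that $JM=JM'$ when $J\subseteq J_\infty$, and $|JM|=|JM'|=2^\lambda$ otherwise.

Let $J$ be a proper ideal. If $J_n\subseteq J$, where $n\in\N\cup\{\infty\}$, then the direct summand $L_n$ shows that $\rk_J(M)$ and $\rk_J(M')$ are at least $\kappa_n$. So both equal $2^\lambda$ if $J_\infty\subseteq J$. Otherwise, take $n\in\N$ with $J_n\subseteq J$ and $J_{n+1}\not\subseteq J$, and pick $c\in J_{n+1}\setminus J$. Multiplication by $c$ is injective on every $(T,J)$-independent set with $c\in T$. Hence both ranks are at most $|cM|\le\kappa_n$, and both equal $\kappa_n$.
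\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{orders}]
(i)$\to$(ii) The group $aM$ is a continuous image of $M$.

\smallskip
(ii)$\to$(iii) Let $H$ be a pseudocompact abelian group. Each $nH$ is pseudocompact, so $|nH|$ is finite or admissible. If $H$ is unbounded, apply Theorem~\ref{main} with $R=\Z$ and $a=m_H$. The only ideal $J$ with $|JH|<|H|_d$ is $J=0$. Hence $r_0(H)\ge\delta(\log|H|_d)$.

\smallskip
(iii)$\to$(i) The ring $R$ is countable and Noetherian, so it suffices to check item (ii) of Theorem~\ref{main}. Let $\kappa=|aM|$ be infinite and put $\tau=\delta(\log\kappa)$. Then $\tau\le\kappa$ by Fact~\ref{delta}(i). The set
$$
J=\{s\in R:|sM|<\kappa\text{ and }r_0(sM)<\tau\}
$$
is an ideal. By Lemma~\ref{fg}(i), $|JM|<\kappa$ and $r_0(JM)<\tau$. Let $B$ be a submodule with $|B|<\tau$, and consider $L=M/(B+JM)$ as a module over $S=R/J$. By Lemma~\ref{test}, the inequality $\rk_J(M)\ge\tau$ will follow once we find $y\in L$ with $sy\ne0$ for all non-zero $s\in S$.

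We have $|B+JM|<\kappa$ and $r_0(B+JM)<\tau$. So $sL$ is infinite for every $s\notin J$. If $s$ has infinite additive order modulo $J$, then $r_0(sM)\ge\tau$. Indeed, otherwise $r_0(nsM)<\tau$ and $ns\notin J$ for all $n\in\N$, so $|sM|_d\ge\kappa$, and this contradicts the admissibility of $sM$. Thus $r_0(sL)$ is infinite for such $s$. In other words, every non-zero element of the finite-dimensional algebra $S_\Q=S\otimes\Q$ acts on $V=L\otimes\Q$ with infinite-dimensional image.

We claim that $s\mapsto sx$ is injective on $S_\Q$ for some $x\in V$. This is a form of Amitsur's lemma on locally linearly dependent operators \cite{Am}, and we include the usual perturbation argument (cf.\ \cite{BS}). Choose $x$ with $d=\dim S_\Q x$ maximal, and let $s_1x,\dots,s_dx$ be a basis of $S_\Q x$. Suppose that $sx=0$ and $s\ne0$, and pick $v\in V$ with $sv\notin S_\Q x$. For small rational $\varepsilon\ne0$, the vectors
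$$
s_1(x+\varepsilon v),\ \dots,\ s_d(x+\varepsilon v),\ sv=\varepsilon^{-1}s(x+\varepsilon v)
$$
are independent. This contradicts the maximality of $d$ and proves the claim. After multiplying $x$ by a positive integer, we may assume that it comes from an element of $L$, also denoted by $x$.

The torsion subgroup of $S$ is finite, and the kernel in $L$ of each of its non-zero elements has infinite index. By Neumann's lemma \cite{Ne}, a group is not a finite union of subgroups of infinite index. So some $z\in L$ has $sz\ne0$ for all non-zero torsion elements $s\in S$. Let $y=z+mx$, where $m\in\N$ is a multiple of the order of the torsion subgroup of $S$. Then $sy=sz\ne0$ for all non-zero torsion elements $s$. If $m$ is large enough, the linear map $s\mapsto s(x+z/m)$ from $S_\Q$ to $V$ is still injective. Hence $sy\ne0$ also for all $s$ of infinite order.
\end{proof}

\begin{thebibliography}{99}

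\bibitem{Am} S. A. Amitsur, {\em Generalized polynomial identities and pivotal monomials}, Trans. Amer. Math. Soc. 114 (1965), 210--226.

\bibitem{BS} M. Bre\v sar and P. \v Semrl, {\em On locally linearly dependent operators and derivations}, Trans. Amer. Math. Soc. 351 (1999), 1257--1275.

\bibitem{CEG} F. S. Cater, P. Erd\H os and F. Galvin, {\em On the density of $\lambda$-box products}, General Topology Appl. 9 (1978), 307--312.

\bibitem{CRe} W. W. Comfort and D. Remus, {\em Imposing pseudocompact group topologies on Abelian groups}, Fund. Math. 142 (1993), 221--240.

\bibitem{CRob} W. W. Comfort and L. C. Robertson, {\em Cardinality constraints for pseudocompact and for totally dense subgroups of compact topological groups}, Pacific J. Math. 119 (1985), 265--285.

\bibitem{CRoss} W. W. Comfort and K. A. Ross, {\em Pseudocompactness and uniform continuity in topological groups}, Pacific J. Math. 16 (1966), 483--496.

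\bibitem{DDS} D. Dikranjan, A. Dorantes-Aldama and D. Shakhmatov, {\em A complete description of the algebraic structure of pseudocompact abelian groups}, preprint (2026), arXiv:2611.03270.

\bibitem{DG} D. Dikranjan and A. Giordano Bruno, {\em $w$-Divisible groups}, Topology Appl. 155 (2008), 252--272.

\bibitem{DS} D. Dikranjan and D. Shakhmatov, {\em Algebraic structure of pseudocompact groups}, Mem. Amer. Math. Soc. 133 (1998), no. 633.

\bibitem{vD} E. K. van Douwen, {\em The weight of a pseudocompact (homogeneous) space whose cardinality has countable cofinality}, Proc. Amer. Math. Soc. 80 (1980), 678--682.

\bibitem{GM} J. Galindo and S. Macario, {\em Pseudocompact group topologies with no infinite compact subsets}, J. Pure Appl. Algebra 215 (2011), 655--663.

\bibitem{My} J. Mycielski, {\em Independent sets in topological algebras}, Fund. Math. 55 (1964), 139--147.

\bibitem{Ne} B. H. Neumann, {\em Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

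\end{thebibliography}

\end{document}
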